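# All minors of the additive–multiplicative distance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choudhury and Khare computed the minors of the additive–multiplicative distance matrix of a tree whose rows and columns are indexed by two intersecting subtrees. We give a cancellation-free formula for every minor, for every connected graph, with independent weights on all arcs. For trees we determine exactly which minors vanish identically. We also extend the Graham–Pollak independence of the tree structure to arbitrary minors. One special case is a forest formula for all minors of the ordinary distance matrix of a tree, extending the known formula for principal minors.

## 1. Introduction

### Setting

Let $G$ be a finite connected graph on a totally ordered vertex set $V$, with $|V|\ge2$. Its *incidence tree* $\hat G$ has the vertices and the blocks of $G$ as nodes, with an edge $\{v,B\}$ whenever $v\in B$. If $G$ is a tree, its blocks are its edges, and $\hat G$ is $G$ with a midpoint inserted in each edge.

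An *arc* $\gamma=uv$ is an ordered pair of distinct vertices in a common block $B(\gamma)$. It has tail $u$, head $v$ and reverse $\bar\gamma=vu$. Each arc has two weights $m_\gamma,y_\gamma$ in a commutative ring. If $u=v_0,v_1,\dots,v_l=w$ are the vertices of $G$ on the path from $u$ to $w$ in $\hat G$, put

$$M(u,w)=\prod_{s=1}^l m_{v_{s-1}v_s},\qquad D(u,w)=\sum_{s=1}^l M(u,v_{s-1})\,y_{v_{s-1}v_s}.$$

For every vertex $v$ on this path,

$$D(u,w)=D(u,v)+M(u,v)D(v,w).\tag{1}$$

We call the weights *balanced* if $y_\gamma=a_{B(\gamma)}(m_\gamma-1)$, with one scalar $a_B$ per block. Balanced weights give the additive–multiplicative matrices of [CK1, CK2], which include the $q$-distance matrices. Taking $m\equiv1$ gives ordinary directed distance matrices.

Throughout, $I,J\subseteq V$ have the same size $k\ge1$, and $D[I,J]$ is the submatrix with rows $I$ and columns $J$. We write $D_t=D+t\mathbf 1\mathbf 1^T$. Thus

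$$\det D_t[I,J]=\det D[I,J]+t\operatorname{cof}D[I,J],$$

where cof is the sum of all cofactors.

### Previous results

Graham and Pollak [GP] showed that the determinant of the distance matrix of a tree depends only on the number of vertices. Graham, Hoffman and Hosoya [GHH] extended this to block decompositions. The strongest later results known to us are the following.

* Choudhury and Khare [CK1, Theorem A] compute $\det D_t[I,J]$ for a tree with balanced weights when $I$ and $J$ are **intersecting subtrees**. The value is independent of the tree structure, and it is zero if $|I\setminus J|\ge2$. In [CK2] they treat general graphs, again for certain minors that depend only on the blocks.
* Richman, Shokrieh and Wu [RSW] give a forest formula for the **principal** minors of a tree with $m\equiv1$ and symmetric $y$. Gutiérrez and Lillo [GL] give a combinatorial proof for unit lengths, and Wang [W] treats principal minors of resistance matrices. Cofactor sums of submatrices in the classical setting go back to Bapat and Sivasubramanian [BS].
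* Hirai and Yabe [HY] compute the **principal** minors of the matrix $(q^{d(u,v)})$ of a tree.
* Briand, Esquivias-Quintero, Gutiérrez, Lillo and Rosas [BEGLR, Theorem B] compute the **full determinant** for a tree with three families of arc weights. They assume that one family takes reciprocal values on opposite arcs.

### What is new

1. **Theorem 1** computes $\det D_t[I,J]$ for all $G$, all $I,J$ and all weights. It gives the coefficient of each monomial as an explicit product.
2. **Theorem 2** gives a necessary and sufficient condition for a minor of a tree to vanish identically, both for balanced and for unrestricted weights.
3. **Theorem 3** shows that, for balanced weights, every minor is independent of the arrangement of any connected union of blocks lying in $I\cap J$.

Section 4 extends the formulas of [RSW, GL, HY] to non-principal minors and directed weights. It also removes the reciprocity assumption of [BEGLR].

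Expanding a distance over marked arcs and applying the Lindström–Gessel–Viennot lemma follows [BEGLR], although our network is different. Forests with one component missing $J$ come from [RSW], and factors of the form $1-\deg$ appear in [HY].

## 2. Main theorems

Fix a total order on the arcs, so that bijections between sets of vertices or arcs have signs. For a set $A$ of arcs, write $y^A=\prod_{\gamma\in A}y_\gamma$, and similarly for other weights. The bracket $[\,\cdot\,]$ around a statement denotes its indicator.

### Cuts

For $\gamma=uv$, let $\hat\gamma$ be the edge $\{B(\gamma),v\}$ of $\hat G$, directed towards $v$. A set $A$ of arcs *separates* $J$ if the edges $\hat\gamma$, $\gamma\in A$, are distinct and deleting them leaves no two vertices of $J$ in one component. We use two sizes of separating sets.

* If $|A|=k$, exactly one component misses $J$. Call it the *root*, and let $\iota(A)$ be the number of arcs of $A$ whose head lies in it.
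* If $|A|=k-1$, the *root* is the component containing a chosen vertex $j_0\in J$.

In both cases, let $\nu(A)$ be the number of edges $\hat\gamma$ pointing towards the root. Let $\beta_A(\gamma)$ be the vertex of $J$ in the component at the far end of $\hat\gamma$, as seen from the root. Then $\beta_A$ is a bijection from $A$ onto $J$, or onto $J\setminus\{j_0\}$, respectively.

### Flows

Let $|A|=|I|$, and let $P$ be a set of arcs disjoint from $A$. The *inputs* at a vertex $v$ are the arcs of $P$ with head $v$, together with $v$ itself if $v\in I$. The *outputs* at $v$ are the arcs of $P\cup A$ with tail $v$. A *turn* at $v$ is a pair consisting of an input arc and an output arc in the same block. Let $p_v$ be the number of turns at $v$.

We call $P$ an *$(I,A)$-flow* if the following hold at every vertex $v$.

* **(F1)** No two input arcs lie in the same block, and no two output arcs do.
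* **(F2)** The numbers of inputs and of outputs are both $p_v$ or both $p_v+1$. In the first case $v$ is called *idle*.

At each vertex, join the input of each turn to the output of that turn. Then join the remaining input, if any, to the remaining output. This splits $P\cup A$ into trails from $I$ to $A$ and some number $c(P)$ of closed trails. Let $\sigma_P:I\to A$ be the resulting bijection, and put

$$\omega(P)=(-1)^{c(P)+\sum_v p_v}\prod_{v\text{ idle}}(1-p_v).$$

**Theorem 1 (all minors).** *For every $G$, $I$, $J$ and all weights,*

$$\det D[I,J]=\sum_{A}\sum_{P}(-1)^{\nu(A)}\operatorname{sgn}(\beta_A\sigma_P)\,(1-\iota(A))\,\omega(P)\,y^Am^P,\tag{2}$$

*where $A$ runs over the $k$-sets separating $J$ and $P$ over the $(I,A)$-flows. Also*

$$\operatorname{cof}D[I,J]=\sum_{i\in I}\sum_{A}\sum_{P}(-1)^{\nu(A)}\operatorname{sgn}\big(\beta_A\sigma_P\cup\{i\mapsto j_0\}\big)\,\omega(P)\,y^Am^P,\tag{3}$$

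*where $A$ runs over the $(k-1)$-sets separating $J$ and $P$ over the $(I\setminus\{i\},A)$-flows. In each formula, different terms carry different monomials $y^Am^P$.*

On a tree the flows have a simple description, given in Proposition 6.

### Vanishing

Let $G=T$ be a tree. For an arc $uv$, let $T_{u|v}$ be the component containing $u$ after the edge is deleted. Define the *flux*

$$\phi(uv)=|I\cap T_{u|v}|-|J\cap T_{u|v}|=-\phi(vu).$$

Summing over the neighbours of $v$ gives $\sum_u\phi(uv)=[v\in J]-[v\in I]$. Writing $x^+=\max(x,0)$, we can therefore define the *load* of $v$ by

$$\lambda(v)=[v\in I]+\sum_{u\sim v}\phi(uv)^+=[v\in J]+\sum_{w\sim v}\phi(vw)^+.\tag{4}$$

The *upstream subtree* $U(v)$ consists of $v$ and all branches $T_{u|v}$ with $\phi(uv)>0$.

**Theorem 2 (vanishing).** *Let $T$ be a tree and $t$ an indeterminate. Let the weights be either independent indeterminates $m_\gamma,y_\gamma$, or balanced with independent indeterminates $m_\gamma,a_e$. Then the integer polynomial $\det D_t[I,J]$ is nonzero if and only if*

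1. *every vertex has load at most $2$, and*
2. *$U(v)\cap U(v')\neq\emptyset$ for any two vertices $v,v'$ of load $2$.*

*The same criterion holds for $\det D[I,J]$, unless $I=J$ is a single vertex.*

For example, on the path $1,2,\dots,8$, the minor with rows $\{3,4,5,6\}$ and columns $\{1,2,7,8\}$ is nonzero. Exchanging rows and columns gives zero, by condition 2. The theorem concerns identical vanishing, and further minors can vanish at special values of the weights.

### Independence of structure

Let $H$ be a connected union of blocks of $G$. The components of $G-V(H)$ are called *branches*. Each is attached to $H$ at a single vertex. For $u$ in a branch, we denote that vertex by $h(u)$.

**Theorem 3 (independence).** *Suppose that $V(H)\subseteq I\cap J$, and that the weights are balanced on $H$ and arbitrary elsewhere. Then $\det D_t[I,J]$ is unchanged if the weighted blocks of $H$ are reassembled into any connected graph on $V(H)$ with these blocks, and the branches are reattached at arbitrary vertices of $H$.*

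## 3. Proof of Theorem 1

Let $\gamma=vw$ be an arc in the block $B$. Put $\Xi(u,\gamma)=M(u,v)$ if the path in $\hat G$ from $u$ to $B$ arrives through $v$, and $\Xi(u,\gamma)=0$ otherwise. Put $Z(\gamma,u')=1$ if the path from $B$ to $u'$ leaves through $w$, and $Z(\gamma,u')=0$ otherwise. Both conditions hold exactly when $\gamma$ is a step on the way from $u$ to $u'$. Hence

$$D=\Xi\operatorname{diag}(y)\,Z.\tag{5}$$

We compute all minors of the two outer factors.

**Lemma 4.** *If $|A|=|I|$, then*

$$\det\Xi[I,A]=\sum_P\operatorname{sgn}(\sigma_P)\,\omega(P)\,m^P,$$

*where $P$ runs over the $(I,A)$-flows.*

*Proof.* Form a network with sources $I$, sinks $A$, and two nodes $(v,B)$ and $(B,v)$ for each edge of $\hat G$. Its links are:

* $i\to(i,B)$, for $i\in I\cap B$;
* $(u,B)\to(B,v)$, of weight $m_{uv}$, for $u\ne v$ in $B$;
* $(B,v)\to(v,B')$, for $B'\ne B$;
* $(u,B(\gamma))\to\gamma$, for $\gamma\in A$ with tail $u$.

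Unspecified weights are $1$. Directed paths follow non-backtracking walks in the tree $\hat G$. So the network is acyclic, and its matrix of path weights is $\Xi[I,A]$. By the Lindström–Gessel–Viennot lemma [L, GV], the determinant is the signed sum of the weights of the node-disjoint path families from $I$ to $A$.

Such a family is equivalent to a pair $(P,b)$ as follows. The set $P$ consists of the arcs whose weights are used. It is disjoint from $A$ and satisfies (F1). The bijection $b:I\sqcup P\to A\sqcup P$ sends each input to an output at the same vertex, and never uses a turn. Any such $b$ has no cycles in $P$, because the network is acyclic.

Order the two disjoint unions with $P$ last. An arbitrary bijection $b:I\sqcup P\to A\sqcup P$ splits into chains, which induce a bijection $\sigma_b:I\to A$, and $c(b)$ cycles in $P$. Identifying $I$ with $A$ in order and counting cycles gives

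$$\operatorname{sgn}b=(-1)^{|P|-c(b)}\operatorname{sgn}\sigma_b.\tag{6}$$

The families with a given $P$ therefore contribute $(-1)^{|P|}m^P\det N_P$. Here $N_P$ is the $0/1$ matrix with rows $I\sqcup P$ and columns $A\sqcup P$ that records the permitted input–output pairs.

Up to permutations of rows and columns, $N_P$ is a direct sum of one matrix per vertex. The matrix at $v$ consists of ones, except for $p_v$ zeros in distinct rows and columns. If $\det N_P\ne0$, each of these matrices is square and has at most one row without a zero. This is (F2).

Now let $P$ be a flow, and let $b_0$ be the joining that defines $\sigma_P$. Arrange the columns according to $b_0$. The matrix at an idle vertex becomes $\mathbf 1\mathbf 1^T-\mathrm{Id}$, with determinant $(-1)^{p_v}(1-p_v)$. At any other vertex it becomes $\mathbf 1\mathbf 1^T-\operatorname{diag}(1,\dots,1,0)$, with determinant $(-1)^{p_v}$. So $\det N_P$ is $\operatorname{sgn}b_0$ times the product of these numbers. Applying (6) to $b_0$ gives

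$$(-1)^{|P|}\det N_P=\operatorname{sgn}(\sigma_P)\,\omega(P).\qquad\blacksquare$$

**Lemma 5.** *Suppose $A$ separates $J$.*

*(a) If $|A|=k$, then $\det Z[A,J]=(-1)^{\nu(A)}\operatorname{sgn}(\beta_A)(1-\iota(A))$.*

*(b) If $|A|=k-1$, append to $Z[A,J]$ a row of ones, indexed by $*$. The determinant is then $(-1)^{\nu(A)}\operatorname{sgn}(\beta_A\cup\{*\mapsto j_0\})$.*

*If $A$ does not separate $J$, these determinants vanish.*

*Proof.* If $A$ does not separate $J$, two rows or two columns coincide.

Otherwise, let $\chi_\gamma$ be the row vector indicating the vertices of $J$ on the far side of $\hat\gamma$ from the root. Row $\gamma$ of $Z[A,J]$ is $\chi_\gamma$ if $\hat\gamma$ points away from the root, and $\mathbf 1^T-\chi_\gamma$ otherwise. Let $L$ have rows $\chi_\gamma$, together with the row of ones in case (b). Match rows to columns by $\beta_A$ and $*\mapsto j_0$, and order them by the depth of their components. Then $L$ is unitriangular, so $\det L$ is the sign of this matching.

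In case (b), subtract the row of ones from the $\nu(A)$ rows of the form $\mathbf 1^T-\chi_\gamma$. This gives the claim.

In case (a), let $f\in\{0,1\}^A$ indicate the edges $\hat\gamma$ pointing towards the root, and let $g\in\{0,1\}^A$ indicate those incident with the root. The root misses $J$, so $g^TL=\mathbf 1^T$. With $\Sigma=\operatorname{diag}(1-2f_\gamma)$, we get $Z[A,J]=(\Sigma+fg^T)L$. Finally,

$$\det(\Sigma+fg^T)=(-1)^{\nu(A)}(1-g^Tf),\qquad g^Tf=\iota(A).\qquad\blacksquare$$

*Proof of Theorem 1.* Append to $\Xi$ a column of ones and to $Z$ a row of ones, both indexed by $*$, and put $y_*=t$. Then (5) becomes a factorization of $D_t$. Apply the Cauchy–Binet formula.

The $k$-sets not containing $*$ give (2), by Lemmas 4 and 5(a). For a set $A\cup\{*\}$, expand the minor of $\Xi$ along column $*$. Lemma 4, applied to each $I\setminus\{i\}$, and Lemma 5(b) then give $t$ times (3).

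A monomial determines $A$ and $P$. In (3) these determine $i$, since every vertex has as many inputs as outputs. ∎

## 4. Explicit forms for trees

In this section $G=T$ is a tree. The *edges of $A$* are the edges underlying its arcs. An edge is *doubled* if both of its arcs lie in $A$.

A *linkage* from $I$ to $A$ consists of a bijection $\sigma:I\to A$ and a family $\pi$ of vertex-disjoint directed paths, possibly of length zero, that avoid the edges of $A$. There is one path starting at each $i\in I$, and it ends at an endpoint of $\sigma(i)$. This endpoint must be the tail if the edge is doubled. Let $R\subseteq A$ be the set of arcs reached at their heads.

**Proposition 6.** *There is at most one linkage from $I$ to $A$. If there is none, there are no $(I,A)$-flows. Otherwise every flow has $\sigma_P=\sigma$, and*

$$\sum_P\omega(P)m^P=m^\pi\prod_{\gamma\in R}(-m_{\bar\gamma})\sum_F\ \prod_{\{u,v\}\in F}(-m_{uv}m_{vu})\prod_{v\notin\pi}\big(1-\deg_{F\cup R}(v)\big).\tag{7}$$

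*Here $F$ runs over all sets of edges used by neither $A$ nor $\pi$.*

*Proof.* On a tree (F1) is automatic, and a turn at $v$ is a pair $uv\in P$, $vu\in P\cup A$. Take any $P$ disjoint from $A$. Let $F$ be the set of edges with both arcs in $P$, and let $R=\{\gamma\in A:\bar\gamma\in P\}$. Let $\pi$ be what remains of $P$ after removing $\bar R$ and the arcs on $F$.

The inputs at $v$ outside turns are the entering arcs of $\pi$, and $v$ itself if $v\in I$. The outputs outside turns are the arcs of $\pi$, $A\setminus R$ and $\bar R$ leaving $v$. So (F2) says exactly that $\pi$ forms a linkage with this set $R$, and it puts no condition on $F$.

The idle vertices are those off the paths, and they have $p_v=\deg_{F\cup R}(v)$. Moreover $c(P)=|F|$ and $\sum_vp_v=2|F|+|R|$. This gives the terms of (7).

For uniqueness, sum the equality of the numbers of inputs and outputs over $T_{u|v}$:

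$$[uv\in P]-[vu\in P]=|I\cap T_{u|v}|-\#\{\gamma\in A\text{ with tail in }T_{u|v}\}.$$

Thus $I$ and $A$ determine $\pi\cup\bar R$, and hence $\pi$, $R$ and $\sigma$. ∎

For instance, attach a new pendant edge at each vertex of $J$, and let $A$ consist of the outward arcs. Then $\Xi[I,A]=M[I,J]$ and $R=\emptyset$. So Lemma 4 and (7) give every minor of $M$. The principal symmetric case is the formula of [HY].

### Ordinary distances

Let $\mathcal S_r$ consist of the $r$-sets $S$ of edges such that no component of $T-S$ contains two vertices of $I$ or two vertices of $J$.

For $S\in\mathcal S_{k-1}$, the components match $I$ with $J$. Let $\varepsilon(S)$ be the sign of this matching.

For $S\in\mathcal S_k$, one component $C$ misses $I$ and one component $C'$ misses $J$. Append to $I$ a last element located in $C$, and to $J$ a last element located in $C'$. Let $\varepsilon(S)$ be the sign of the resulting matching by components.

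**Corollary 7.** *Let $m\equiv1$. Write $y_e,y_e'$ for the two weights of an edge $e$, and put $s_e=y_e+y'_e$. Then*

$$\begin{aligned}(-1)^{k-1}\det D_t[I,J]={}&\sum_{S\in\mathcal S_{k-1}}\varepsilon(S)\Big(t\,s^S+\sum_{e\in S}y_ey'_e\,s^{S\setminus\{e\}}\Big)\\&-\sum_{S\in\mathcal S_k}\varepsilon(S)\sum_A(1-\operatorname{out}_AC)(1-\operatorname{in}_AC')\,y^A.\end{aligned}$$

*Here $A$ runs over the orientations of $S$, and $\operatorname{out}_A$, $\operatorname{in}_A$ count the arcs leaving or entering a component.*

*For symmetric lengths $y_e=y'_e=\ell_e$,*

$$\det D[I,J]=(-1)^{k-1}2^{k-2}\Big(\sum_{S\in\mathcal S_{k-1}}\varepsilon(S)\,\ell^S\sum_{e\in S}\ell_e-\sum_{S\in\mathcal S_k}\varepsilon(S)\,\rho(S)\,\ell^S\Big),\tag{8}$$

*where, if $d$ and $d'$ are the numbers of edges of $S$ incident with $C$ and $C'$,*

$$\rho(S)=\begin{cases}(d-1)(d-4)&\text{if }C=C',\\(d-2)(d'-2)+1&\text{if an edge of $S$ joins $C$ to $C'$},\\(d-2)(d'-2)&\text{otherwise.}\end{cases}$$

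*Proof.* Now $\Xi(u,\gamma)=Z(\bar\gamma,u)$. So in the Cauchy–Binet expansion, Lemma 5 applies both to $(A,J)$ and to $(\bar A,I)$. A nonzero term has its set of edges $S$ in $\mathcal S_{k-1}$ or $\mathcal S_k$. It remains to find the signs.

For the terms containing $t$, choose both roots in the same component of $T-S$. For each $\gamma\in A$, exactly one of $\gamma,\bar\gamma$ points towards the root. The sign is $(-1)^{k-1}\varepsilon(S)$.

If $|A|=k$ and $S\in\mathcal S_{k-1}$, one edge is doubled. Both roots are its midpoint, so both values of $\iota$ are zero. The other $k-2$ edges each contribute $-1$, and the doubled edge contributes a transposition. The sign is again $(-1)^{k-1}\varepsilon(S)$.

If $S\in\mathcal S_k$, the roots are $C'$ for $A$ and $C$ for $\bar A$. Suppose $p$ edges of $S$ lie between them. On these edges, both or neither of $\gamma,\bar\gamma$ point towards their respective roots. On the other edges exactly one does. This contributes $(-1)^{k-p}$. The two maps $\beta$ define a bijection $I\to J$, which we extend by matching the appended elements. It differs from the matching by components by a cyclic shift of the $p+1$ components from $C'$ to $C$. The total sign is thus $(-1)^k\varepsilon(S)$. This proves the first formula.

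For (8), write

$$2(1-\operatorname{out}_AC)=2-d-\sum_e\eta_e,\qquad 2(1-\operatorname{in}_AC')=2-d'-\sum_e\eta'_e.$$

The sums run over the edges of $S$ incident with $C$ and $C'$, respectively. Here $\eta_e=1$ if $e$ leaves $C$, and $\eta'_e=1$ if $e$ enters $C'$; otherwise these values are $-1$. Averaged over the $2^k$ orientations, the product equals $(d-2)(d'-2)+\sum\eta_e\eta'_e$, summed over the common edges. This is $\rho(S)$. ∎

For $I=J$ and unit lengths, (8) is the formula of [RSW] in the form given in [GL, Theorem A].

### Three families of weights

Give each arc a third weight $z_\gamma$. The marked distance matrix of [BEGLR] is

$$D^z(u,w)=\sum_{s=1}^lM(u,v_{s-1})\,y_{v_{s-1}v_s}\,z_{v_sv_{s+1}}\cdots z_{v_{l-1}v_l}.$$

**Corollary 8.** *For arbitrary weights,*

$$\det D^z[I,J]=\sum_{|A|=k}\sum_{P,Q}\operatorname{sgn}(\sigma_Q^{-1}\sigma_P)\,\omega(P)\,\omega(Q)\,m^Py^Az^{\bar Q}.$$

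*Here $P$ runs over the $(I,A)$-flows, $Q$ runs over the $(J,\bar A)$-flows, and $A$ is identified with $\bar A$ by reversal. In particular,*

$$\det D^z=\sum_\Phi\ \prod_{\text{distinguished}}(-y_{uv}y_{vu})\prod_{\text{other edges of }\Phi}(-y_{uv}z_{vu}-m_{uv}y_{vu})\prod_{\text{edges not in }\Phi}(1-m_{uv}m_{vu})(1-z_{uv}z_{vu}).$$

*Here $\Phi$ runs over the spanning forests of $T$ with one distinguished edge in each component. Every other edge $uv$ of $\Phi$ is directed towards the distinguished edge of its component.*

*Proof.* The factorization (5) holds for $D^z$ if $Z(\gamma,w)$ is replaced by $\Xi(w,\bar\gamma)$, computed with the weights $z_{vu}$ in place of $m_{uv}$. Cauchy–Binet and Lemma 4 give the first formula.

For $I=J=V$, all paths of a linkage have length zero. So a linkage matches the vertices with incident arcs of $A$. This is possible exactly when each component of the spanning forest formed by the edges of $A$ has one doubled edge. Each undoubled edge $uv$, directed towards the doubled edge, is then matched with $u$, both for $P$ and for $Q$.

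By (7), the two orientations of such an edge contribute $-y_{uv}z_{vu}$ and $-m_{uv}y_{vu}$. Each doubled edge contributes a transposition. No vertex is idle, so the two sums over $F$ give the last product. ∎

Under the assumption $m_{uv}m_{vu}=1$ of [BEGLR], only connected forests $\Phi$ survive.

## 5. Proof of Theorem 2

### Necessity

We extend a row argument from [CK1]. Work over the field of fractions, and suppose $D_t[I,J]$ is nonsingular. Fix $v$ and put $U^\circ=U(v)\setminus\{v\}$. For $u\in U(v)$ and $w\notin U^\circ$, equation (1) gives

$$D_t(u,w)=\big(D(u,v)+t\big)+M(u,v)D(v,w).$$

So the rows indexed by $I\cap U(v)$ lie in the span of $\mathbf 1^T$, the vector $D(v,\cdot)$, and the coordinate vectors indexed by $J\cap U^\circ$. This span has dimension at most $|J\cap U^\circ|+2$.

By (4), the number of these rows is $|J\cap U^\circ|+\lambda(v)$. Hence $\lambda(v)\le2$. If $\lambda(v)=2$, the rows fill the whole span, so $\mathbf 1^T$ is a combination of them. In a nonsingular matrix this cannot happen for two disjoint sets of rows. Condition 2 follows.

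### Sufficiency

Balanced weights are a specialization of unrestricted weights, and $D$ is a specialization of $D_t$. If $I=J$ is a single vertex, then $\det D_t[I,J]=t$. In all other cases it suffices to prove $\det D[I,J]\ne0$ for balanced weights.

If $I=J$, set $m\equiv0$ and $a\equiv1$. Then $D=\mathrm{Id}-\mathbf 1\mathbf 1^T$, and the minor is $1-k\ne0$. From now on assume $I\ne J$.

The substitution $y_\gamma=a_e(m_\gamma-1)$ can create cancellation in (2). The next lemma identifies terms that survive.

**Lemma 9.** *Let $A$ be a $k$-set separating $J$, with $\iota(A)\ne1$. Suppose there is a family $\pi$ of $k$ vertex-disjoint directed paths from $I$ to the tails of $A$, avoiding the edges of $A$. Then $\det D[I,J]\ne0$ for balanced indeterminate weights.*

*Proof.* Consider the monomial $m^\pi\prod_{\gamma\in A}a_{B(\gamma)}$, and suppose that the term $(A',P')$ of (2) contributes to it. Then $A'$ and $A$ have the same multiset of edges. Since $\pi$ avoids these edges, each factor $m_\gamma-1$ must contribute $-1$, and $P'=\pi$.

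By (F2), $A'$ and $A$ then have the same outdegree at every vertex. An orientation of a forest is determined by its outdegrees, as one sees by removing leaves. Applying this to the undoubled edges gives $A'=A$.

The flow $\pi$ has no turns, so $\omega(\pi)=1$. The coefficient of our monomial is therefore $\pm(1-\iota(A))\ne0$. ∎

We construct such a pair $(A,\pi)$ in three steps. Call a vertex *heavy* if its load is $2$.

**Step 1: choosing a root.** Pairwise intersecting subtrees of a tree have a common vertex. So the intersection $W$ of the subtrees $U(v)$, over all heavy $v$, is nonempty. If no vertex is heavy, take $W=V$.

Let $u\in W$ and $u'\sim u$. For every heavy $v\ne u$, the vertex $u'$ either equals $v$ or lies in the same branch at $v$ as $u$. Hence $u'\in W$ provided that $u$ is not heavy or $\phi(u'u)>0$.

Since $I\ne J$, some edge has nonzero flux. Every heavy vertex is incident with such an edge. Starting in $W$, walk to a nearest vertex incident with such an edge. Then walk against positive flux for as long as possible. We stay in $W$ and stop at a vertex $r$ with outflow but no inflow. By (4), $r\in I\setminus J$ and $\lambda(r)=1$.

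Root $T$ at $r$, and write $v^-$ for the parent of $v$. Call $v\ne r$ *fed* if $\phi(v^-v)>0$. Since $r\in W$ and $r$ is not heavy, every heavy vertex is fed.

**Step 2: constructing $A$ and $\pi$.** Let $X$ be the union of $J$ and the set of fed vertices. Note that $r\notin X$. By (4), every $v\in X\setminus J$ has a fed child. Choose one, and call it $v^*$.

The arcs $vv^*$ partition $X$ into $k$ downward paths, each meeting $J$ only in its last vertex. Call their first vertices *tops*. Every vertex of $X$ that is not fed is a top. Put

$$A=\{l^-l: l\text{ is a fed top}\}\cup\{l\,l^-: l\text{ is a top that is not fed}\}.$$

These $k$ arcs lie on distinct edges. Deleting those edges leaves one component for each of the $k$ downward paths, and one further component $C$ containing $r$. So $A$ separates $J$, and $\iota(A)$ counts the heads in $C$.

Obtain $\phi'$ from $\phi$ by reducing $\phi(v^-v)$ by $1$ for every fed $v$, keeping antisymmetry. Let $n(v)$ be the number of fed children of $v$. The number of arcs of $A$ leaving $v$ is

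$$\operatorname{out}_A(v)=n(v)-[v\in X\setminus J]+[v\in X\text{ is not fed}]=n(v)+[v\in J]-[v\text{ is fed}].$$

Combining this with (4) gives

$$[v\in I]+\sum_u\phi'(uv)^+=\operatorname{out}_A(v)+\sum_w\phi'(vw)^+=\lambda(v)-[v\text{ is fed}]\le1.\tag{9}$$

So the arcs with $\phi'>0$, together with paths of length zero, form a family $\pi$ of $k$ vertex-disjoint paths from $I$ to the tails of $A$.

Every $\gamma\in A$ has $\phi'(\gamma)\ge0$, by construction. Applying (9) at its tail gives $\phi'(\gamma)=0$. Thus $\pi$ avoids the edges of $A$. If $\iota(A)\ne1$, Lemma 9 finishes the proof.

**Step 3: the case $\iota(A)=1$.** Let $\gamma_0\in A$ be the arc whose head $h$ lies in $C$. Walk from $h$ towards $r$ until first meeting a vertex $u$ on a path $\pi_0$ of $\pi$. Such a vertex exists because $r\in I$. The path $\pi_0$ lies in $C$, so it ends at the tail of an arc $\gamma_1\ne\gamma_0$ of $A$.

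Replace the part of $\pi_0$ after $u$ by the path from $u$ to $h$, and put

$$A'=(A\setminus\{\gamma_1\})\cup\{\bar\gamma_0\}.$$

The new paths are vertex-disjoint, end at the tails of $A'$, and avoid the edges of $A'$. Restoring the edge of $\gamma_1$ merges $C$ with a component containing one vertex of $J$. So $A'$ separates $J$. Its root in $\hat G$ is the midpoint of the doubled edge, so $\iota(A')=0$. Lemma 9 now applies to $A'$. ∎

## 6. Proof of Theorem 3

We may assume that $V(H)$ comes first in the vertex order. Put $E=D_t[V(H),V(H)]$ and $M_H=M[V(H),V(H)]$, and define

$$\delta_H=\det E,\qquad \kappa_H=\det M_H\prod_{B\subseteq H}a_B^{|B|-1}.$$

By [CK2, Theorem A], both $\delta_H$ and $\kappa_H$ depend only on the weighted blocks of $H$ (and on $t$), not on their arrangement.

For $u\in I\setminus V(H)$ and $w\in J\setminus V(H)$, define

$$b_u=D(u,h(u))+t\big(1-M(u,h(u))\big),\qquad d_w=D(h(w),w).$$

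If $u$ and $w$ lie in the same branch, attached at $h$, put

$$K_{uw}=D(u,w)-D(u,h)-M(u,h)D(h,w).$$

Otherwise put $K_{uw}=0$. None of $b,d,K$ depends on the arrangement of $H$ or on where the branches are attached. The theorem therefore follows from the identity

$$\det D_t[I,J]=\delta_H\det K-\kappa_H\,d^T\operatorname{adj}(K)\,b.\tag{10}$$

If $K$ is empty, the right side is $\delta_H$.

As (10) is a polynomial identity, it suffices to prove it over the field of rational functions in the weights and $t$. There $M_H$ and $E$ are invertible, since both become the identity at $m\equiv0$, $a\equiv1$, $t=1$.

Let $B$ be a block of $H$, and let $x\in V(H)$. Suppose the path from $x$ to $B$ arrives through $g$. By (1) and balance,

$$D(x,v)=D(x,g)+a_B\big(M(x,v)-M(x,g)\big)\qquad\text{for all }v\in B.$$

Hence $N=M_H^{-1}E$ acts as the scalar $a_B$ on the vectors supported on $B$ with coordinate sum zero. The hyperplane of all vectors with coordinate sum zero is the direct sum of these spaces. So $N$ preserves this hyperplane and acts on the quotient by a scalar $\alpha$. It follows that

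$$\delta_H=\alpha\kappa_H,\qquad \mathbf 1^TE^{-1}M_H=\alpha^{-1}\mathbf 1^T.$$

We now use row and column operations like those in [GHH] and [CK1, Theorem D]. From each row $u\notin V(H)$, subtract $M(u,h(u))$ times row $h(u)$. Then from each column $w\notin V(H)$, subtract column $h(w)$. By (1), the matrix $D_t[I,J]$ becomes

$$\begin{pmatrix}E&M_H\Delta\\ b\mathbf 1^T&K\end{pmatrix},$$

where column $w$ of $\Delta$ has the entry $d_w$ in row $h(w)$ and zeros elsewhere. Since $\mathbf 1^T\Delta=d^T$, taking the Schur complement of $E$ gives

$$\det D_t[I,J]=\delta_H\det(K-\alpha^{-1}bd^T).$$

Expanding the rank-one update gives (10). ∎

**The case treated in [CK1, Theorem A].** Let $I$ and $J$ be intersecting subtrees of a tree with balanced weights, with $k\ge3$, and put $H=I\cap J$.

* If $I=J$, the minor is $\delta_H$.
* If $I\setminus J=\{u\}$ and $J\setminus I=\{w\}$, then $K=(0)$. Formula (10) gives their product $-\kappa_Hb_ud_w$, up to the sign fixed by the vertex order.
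* If $|I\setminus J|\ge2$, then either a vertex of $H$ has load at least $3$, or two vertices of $H$ have load $2$ and disjoint upstream subtrees. The minor vanishes by Theorem 2.
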